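\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\LI}[2]{L_{I}^{#1}L^{#2}}
\newcommand{\triple}[1]{{|\!|\!|#1|\!|\!|}}

\begin{document}

\title[Strichartz estimates with a potential]%
{A short proof of the Strichartz estimates for the Schr\"odinger
equation with a potential in $L^{r}_{t}L^{s}_{x}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q41, 35B45.}
\keywords{Schr\"odinger equation, time-dependent potential,
Strichartz estimates, weighted norms.}

\maketitle

{\bf Abstract.}
{\em D'Ancona, Pierfelice and Visciglia proved that a real potential
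of any size in a scale invariant space $L^{r}_{t}L^{s}_{x}$, $r<\infty$,
preserves all the Strichartz estimates for the Schr\"odinger equation.
We give a short proof of their theorem. One H\"older inequality, the
same in all dimensions $n\geq2$ and for all $r$, shows that the Duhamel
map is a contraction on the whole time interval for a suitable weighted
norm. Existence, uniqueness, the estimates and the explicit constant all
follow from this single fixed point argument.}

\section{Introduction}\label{sec.introd}

The Strichartz estimates measure the dispersion of a Schr\"odinger wave
by its space-time integrability. For the free equation they are
classical \cite{GV,KT,Caz}. This note concerns the perturbed problem
\begin{equation}\label{eq.schr}
    i\partial_{t}u-\Delta u+V(t,x)u=F(t,x),\qquad u(0,x)=u_{0}(x),
    \qquad x\in\R^{n},
\end{equation}
where $V$ may be large and of either sign.

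Yajima \cite{Y} solved \eqref{eq.schr} in $L^{2}$ for potentials in
$L^{r}_{t}L^{s}_{x}$ with $1/r+n/(2s)<1$. D'Ancona, Pierfelice and
Visciglia \cite[Theorem 1.1]{DPV} treated the scale invariant case
$1/r+n/(2s)=1$, $r<\infty$, and obtained all the Strichartz estimates,
globally in time. They solve the equation on time intervals where $V$ is
small, with different exponents for $r\geq2$ and $r\leq2$ and a further
change when $n=2$. They then join the local solutions and bound the
constant by induction on the intervals. Conservation of the $L^{2}$ norm
is obtained by smoothing $V$, with uniform estimates for the approximate
solutions.

The distinction of cases can be avoided by working with the pair of
exponents $(2r',2s')$, essentially as in \cite{Y}, but the local
solutions must still be joined. Later work also proceeds by subdividing
time: see \cite{CN1,CN2} for Wiener amalgam spaces, \cite{H} for
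distributional potentials on the line, and the Gronwall type lemma in the
appendix of \cite{FXC}. A different approach is due to Frank, Lewin, Lieb
and Seiringer \cite{FLLS}. For $1+n/2\leq s<\infty$ they sum the Dyson
series of the wave operator globally, in Schatten spaces, as an
application of their Strichartz inequality for orthonormal functions.

Our aim is to prove the theorem of \cite{DPV} in one step, with no cases,
no local solutions and no approximation of the potential. The main point
is inequality \eqref{eq.hold} below. It bounds $Vu$ by means of the
integral $\int_{0}^{t}\|V(\tau)\|_{L^{s}}^{r}\|u(\tau)\|_{L^{2}}\,d\tau$,
which has the form familiar from linear ordinary differential equations.
An exponential weight then makes the Duhamel map a global contraction.
The use of such weights is Bielecki's classical device \cite{B}, and the
idea of deriving the conservation law directly from the integral
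equation is taken from Ozawa \cite{O}. We have not found in the
literature the combination of \eqref{eq.hold} with a weight. The only
result we quote in the proof is the free Strichartz estimate, that is,
the case $V=0$.

We keep the notation of \cite{DPV}. The interval $I$ is $[0,T]$ or
$[0,+\infty[$, a prime denotes the conjugate exponent, and
\begin{equation*}
    \LI pq=L^{p}(I;L^{q}(\R^{n})),\qquad C_{I}L^{2}=C(I;L^{2}(\R^{n})).
\end{equation*}
The free group and the Duhamel operator of \eqref{eq.schr} are
\begin{equation*}
    S(t)=e^{-it\Delta},\qquad
    \Gamma G(t)=-i\int_{0}^{t}S(t-\tau)G(\tau)\,d\tau .
\end{equation*}

\begin{definition}\label{def.adm}
For $n\geq2$, a pair $(p,q)\in[2,\infty]^{2}$ is \emph{admissible} when
\begin{equation*}
    \frac1p+\frac n{2q}=\frac n4,\qquad (n,p,q)\neq(2,2,\infty).
\end{equation*}
\end{definition}

The free estimates read as follows (\cite{KT}; see also
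\cite[Section 2.3]{Caz}). If $(p,q)$ and $(\tilde p,\tilde q)$ are
admissible, $u_{0}\in L^{2}$ and $G\in\LI{\tilde p'}{\tilde q'}$, then
$\Gamma G\in C_{I}L^{2}$ and
\begin{equation}\label{eq.free}
    \|S(\cdot)u_{0}\|_{\LI pq}\leq C(p,\tilde p)\|u_{0}\|_{L^{2}},\qquad
    \|\Gamma G\|_{\LI pq}\leq
    C(p,\tilde p)\|G\|_{\LI{\tilde p'}{\tilde q'}},
\end{equation}
with $C(p,\tilde p)$ independent of $I$. For $n\geq3$ a single constant
$C_{0}=C_{0}(n)$ serves for all pairs. For $n=2$ there is no such
constant; given $p$, $\tilde p$ and the exponent $r$ of the potential, we
then set
\begin{equation}\label{eq.C0}
    C_{0}=\max\bigl\{C(p_{1},p_{2})\colon
    p_{1},p_{2}\in\{p,\,\tilde p,\,1+r',\,\infty\}\bigr\}.
\end{equation}
In both cases $C_{0}\geq1$, because $S(t)$ is unitary.

By a solution of \eqref{eq.schr} we mean a solution of the integral
equation
\begin{equation}\label{eq.int}
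    u=S(\cdot)u_{0}+\Gamma F-\Gamma(Vu).
\end{equation}
(The factor $-i$ in $\Gamma$ is not displayed in \cite{DPV}. It matters
only for the conservation law.) Here is the theorem to be proved.

\begin{theorem}[\cite{DPV}]\label{th.1}
Let $n\geq2$ and let $V$ be real valued, with
\begin{equation}\label{eq.assV}
    V\in\LI rs,\qquad \frac1r+\frac n{2s}=1,\qquad
    r\in[1,\infty[,\quad s\in\,]n/2,\infty].
\end{equation}
Let $u_{0}\in L^{2}$ and $F\in\LI{\tilde p'}{\tilde q'}$, where
$(\tilde p,\tilde q)$ is admissible. Then there is exactly one solution
$u\in C_{I}L^{2}$ of \eqref{eq.int} which lies in $\LI pq$ for every
admissible $(p,q)$, and
\begin{equation}\label{eq.strV}
    \|u\|_{\LI pq}\leq C_{V}
    \bigl(\|u_{0}\|_{L^{2}}+\|F\|_{\LI{\tilde p'}{\tilde q'}}\bigr).
\end{equation}
If $I$ is a union of $k$ intervals $J$ with
$\|V\|_{L^{r}_{J}L^{s}}\leq(2C_{0})^{-1}$, one can take
\begin{equation}\label{eq.CV}
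    C_{V}=C_{0}(1+e^{k-1})\leq(1+2C_{0})^{k}.
\end{equation}
If $F=0$, then $\|u(t)\|_{L^{2}}=\|u_{0}\|_{L^{2}}$ for all $t\in I$.
\end{theorem}

\begin{remark}\label{rem.k}
The bound \eqref{eq.CV} implies the bound $k(1+2C_{0})^{k}$ stated in
\cite{DPV}. A finite $k$ exists because $r<\infty$. The intervals $J$
play no role in our proof, which uses only the resulting inequality
\begin{equation}\label{eq.k}
    (2C_{0})^{r}\int_{I}\|V(\tau)\|_{L^{s}}^{r}\,d\tau\leq k .
\end{equation}
\end{remark}

\begin{remark}\label{rem.uniq}
As in \cite{DPV}, uniqueness refers to solutions with finite Strichartz
norms. We prove it in the larger class where only two of these norms are
assumed finite, namely those with time exponents $\infty$ and $1+r'$.
\end{remark}

We add two observations on the constant, which are not needed for
Theorem \ref{th.1}. The first is that the same H\"older inequality gives
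a bound polynomial in $k$. The second concerns $n=2$, where \cite{DPV}
asserts a similar bound with a constant $C(p,\tilde p)$ in place of
$C_{0}$. It shows that this constant has to depend also on the fixed
exponent $r$, as it does in \eqref{eq.C0}.

\begin{proposition}\label{prop.2}
(i) In Theorem \ref{th.1} one can also take $C_{V}=2\max\{C_{0},k^{2}\}$.

(ii) Let $n=2$, let $(p,q)$ be admissible with $p<\infty$, and let
$\varepsilon,R>0$. There are an interval $I$, exponents $r,s$ and a real
potential $V$ as in \eqref{eq.assV}, with $\|V\|_{\LI rs}<\varepsilon$,
such that some solution with $F=0$ satisfies
$\|u\|_{\LI pq}>R\|u_{0}\|_{L^{2}}$.
\end{proposition}

\section{Proof of Theorem \ref{th.1}}\label{sec.th1}

\subsection{A H\"older inequality}

Define $(a,b)$ by
\begin{equation*}
    a=1+r',\qquad \frac1b=\frac12-\frac2{na}.
\end{equation*}
Since $a>2$, this pair is admissible in every dimension $n\geq2$. We have
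$(1+1/r')/a=1/r'$, while \eqref{eq.assV} says that $1/s=2/(nr')$. Hence
$(1+1/r')/b=1-1/(2r)-1/s$, and these identities can be written as
\begin{equation*}
    \frac1{b'}=\frac1s+\frac1{2r}+\frac1{r'b},\qquad
    \frac1{a'}=\frac1r+\frac1{r'a}.
\end{equation*}
Apply H\"older's inequality to $|Vv|=|V|\,|v|^{1/r}\,|v|^{1/r'}$, first
in $x$ and then in time. For every $t\in I$ we get
\begin{equation}\label{eq.hold}
    \|Vv\|_{L^{a'}(0,t;L^{b'})}\leq
    \left(\int_{0}^{t}\|V(\tau)\|_{L^{s}}^{r}\,
    \|v(\tau)\|_{L^{2}}\,d\tau\right)^{1/r}
    \|v\|_{L^{a}(0,t;L^{b})}^{1/r'}.
\end{equation}
(For $r=1$ we have $(a,b)=(\infty,2)$ and the last factor is absent.)

\subsection{The global contraction}

Set
\begin{equation*}
    m(t)=(2C_{0})^{r}\int_{0}^{t}\|V(\tau)\|_{L^{s}}^{r}\,d\tau,\qquad
    w(t)=\max\{1,e^{m(t)-1}\}.
\end{equation*}
Then $1\leq w\leq e^{k-1}$ by \eqref{eq.k}, and
\begin{equation}\label{eq.w}
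    \int_{0}^{t}m'(\tau)w(\tau)\,d\tau
    =\int_{0}^{m(t)}\max\{1,e^{y-1}\}\,dy\leq w(t),
\end{equation}
because the last integral equals $m(t)$ if $m(t)\leq1$ and $e^{m(t)-1}$
otherwise. On the Banach space
$Z=C_{I}L^{2}\cap\LI\infty2\cap\LI ab$ we use the equivalent norm
\begin{equation*}
    \triple{v}=\sup_{t\in I}\ \frac1{w(t)}
    \max\bigl\{\|v(t)\|_{L^{2}},\ \|v\|_{L^{a}(0,t;L^{b})}\bigr\}.
\end{equation*}
By \eqref{eq.hold} and \eqref{eq.w}, for $v\in Z$ and $t\in I$,
\begin{equation}\label{eq.key}
    \|Vv\|_{L^{a'}(0,t;L^{b'})}\leq
    \frac{\triple{v}}{2C_{0}}
    \left(\int_{0}^{t}m'w\,d\tau\right)^{1/r}w(t)^{1/r'}
    \leq\frac{w(t)}{2C_{0}}\,\triple{v}.
\end{equation}
The free estimate \eqref{eq.free} on $[0,t]$ now shows that
$\Gamma(Vv)\in Z$ and
\begin{equation*}
    \triple{\Gamma(Vv)}\leq\tfrac12\triple{v}.
\end{equation*}
Write $D=\|u_{0}\|_{L^{2}}+\|F\|_{\LI{\tilde p'}{\tilde q'}}$. Since
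$w\geq1$, \eqref{eq.free} also gives
$\triple{S(\cdot)u_{0}+\Gamma F}\leq C_{0}D$. By the contraction
principle, \eqref{eq.int} has exactly one solution $u\in Z$, and
$\triple{u}\leq2C_{0}D$.

It follows from \eqref{eq.key} that $\|Vu\|_{\LI{a'}{b'}}\leq e^{k-1}D$.
Applying \eqref{eq.free} to the right side of \eqref{eq.int}, we obtain
for any admissible $(p,q)$
\begin{equation*}
    \|u\|_{\LI pq}\leq C_{0}D+C_{0}\|Vu\|_{\LI{a'}{b'}}
    \leq C_{0}(1+e^{k-1})D .
\end{equation*}
(When $n=2$, a change of $p$ changes $C_{0}$ and the weight, but neither
$Z$ nor $u$.) Finally, $C_{0}\geq1$ gives
$C_{0}(1+e^{k-1})\leq2C_{0}\,3^{k-1}\leq(1+2C_{0})^{k}$. This proves
existence, uniqueness, \eqref{eq.strV} and \eqref{eq.CV}.

\subsection{Conservation of the $L^{2}$ norm}

Let $G$ be a finite sum of terms $G_{j}\in\LI{p_{j}'}{q_{j}'}$ with
$(p_{j},q_{j})$ admissible, and let $v=S(\cdot)u_{0}+\Gamma G$. Then
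\begin{equation}\label{eq.mass}
    \|v(t)\|_{L^{2}}^{2}=\|u_{0}\|_{L^{2}}^{2}
    +2\operatorname{Im}\int_{0}^{t}\!\int_{\R^{n}}G\,\bar v\,dx\,d\tau .
\end{equation}
Indeed, if $G$ is smooth and compactly supported, $S(-t)v(t)$ is a
$C^{1}$ curve in $L^{2}$ with derivative $-iS(-t)G(t)$, and
\eqref{eq.mass} follows by differentiating its squared norm. Such
functions are dense in each $\LI{p_{j}'}{q_{j}'}$, and by
\eqref{eq.free} both sides of \eqref{eq.mass} depend continuously on the
$G_{j}$. So \eqref{eq.mass} holds in general.

If $F=0$, take $G=-Vu\in\LI{a'}{b'}$. Then $v=u$, and $G\bar u=-V|u|^{2}$
is real, so that $\|u(t)\|_{L^{2}}=\|u_{0}\|_{L^{2}}$. Theorem
\ref{th.1} is proved. \qed

\section{Proof of Proposition \ref{prop.2}}\label{sec.prop}

\subsection{The polynomial bound}

Let $M=\|u\|_{\LI\infty2}$, and let $A$ be the largest of the norms of
$u$ in $\LI\infty2$, $\LI ab$, $\LI pq$ and $\LI{\tilde p}{\tilde q}$.
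It is finite by Theorem \ref{th.1}. From \eqref{eq.free},
\eqref{eq.hold} and \eqref{eq.k},
\begin{equation*}
    A\leq C_{0}D+\tfrac12(kM)^{1/r}A^{1/r'}.
\end{equation*}
If $kM\leq A$, this gives $A\leq2C_{0}D$. If $A<kM$, then
\eqref{eq.mass} with $G=F-Vu$ gives
\begin{equation*}
    A^{2}\leq k^{2}M^{2}\leq k^{2}\|u_{0}\|_{L^{2}}^{2}
    +2k^{2}\|F\|_{\LI{\tilde p'}{\tilde q'}}\,A,
\end{equation*}
whence
$A\leq k\|u_{0}\|_{L^{2}}+2k^{2}\|F\|_{\LI{\tilde p'}{\tilde q'}}
\leq2k^{2}D$. This proves (i).

\subsection{The counterexample in dimension two}

We use a standing wave, as do the counterexamples in \cite{DPV}. By a
theorem of Simon \cite{S}, if $W\in C_{0}^{\infty}(\R^{2})$ is
nonpositive and not identically zero, then $-\Delta+W$ has a negative
eigenvalue $-\mu$. Choose such a $W$ with $\|W\|_{L^{1}}<\varepsilon$,
and let $u_{0}\in H^{2}(\R^{2})$ be a corresponding eigenfunction. Then
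$u=e^{-i\mu t}u_{0}$ solves \eqref{eq.schr} with $V=W$ and $F=0$. Since
$s=r'$ when $n=2$, on $I=[0,T]$ we have
\begin{equation*}
    \|u\|_{\LI pq}=T^{1/p}\|u_{0}\|_{L^{q}},\qquad
    \|V\|_{\LI rs}=T^{1/r}\|W\|_{L^{r'}}.
\end{equation*}
Fix $T$ so large that the first quantity exceeds $R\|u_{0}\|_{L^{2}}$.
The second tends to $\|W\|_{L^{1}}<\varepsilon$ as $r\to\infty$, and (ii)
follows. \qed

\end{document}
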